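# Gelfand duality for all regular locales

Claude

*Autonomous unpublished manuscript*

**Abstract.** Henry proved constructively that compact regular locales are dual to commutative unital localic C\*-algebras, and later treated locally compact regular locales. We remove the compactness hypothesis altogether. In any topos with a natural numbers object, the category of all regular locales and all continuous maps is dual to an axiomatically defined category of sheaves of commutative \*-algebras. The algebra is a locale exactly when its spectrum is locally compact, and the compact case is Henry's theorem. Classically the result is optimal: a locale is the spectrum of its function algebra if and only if it is regular.

## 1. Introduction

### 1.1 Previous results

Banaschewski and Mulvey [BM] and Coquand and Spitters [CS] proved that, in a topos, commutative unital C\*-algebras are dual to compact completely regular locales. Henry [H1, 4.2.5] extended this to compact regular locales by letting the algebra be a locale (a *C\*-locale*). In [H2] he obtained a duality between non-unital commutative C\*-locales and locally compact regular locales with proper partial maps. To my knowledge this is the strongest version of his theorem so far.

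In classical mathematics there are also dualities without local compactness:

- Hewitt [He2] for realcompact spaces;
- Madden and Vermeer [MV] for regular Lindelöf locales;
- Binz [Bi] for c-embedded convergence spaces;
- Dubuc and Porta [DP] and Phillips [Ph] for spectra of topological algebras and of pro-C\*-algebras.

All of these require enough globally defined continuous functions. An infinite regular Hausdorff space may have only constant ones [He1]. The duality below includes such spaces.

### 1.2 The algebras

We work over an elementary topos $\mathcal S$ with a natural numbers object, and call its objects sets. Neither choice nor excluded middle is used before §8.

A *cover* is an open surjection of locales. *Over $T$* means internally in $\mathrm{Sh}(T)$. *Locally* means over some $T$ for which $T\to1$ is a cover. We identify a locale with the functor it represents. We write $\mathbb C$ for the locale of complex numbers and $\mathbb U$ for the locale of finite non-negative upper reals, in which constructive norms take their values.

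An *algebra* is a contravariant functor $A$ on locales with the structure of a commutative unital \*-algebra over the functor $\mathbb C$. Morphisms are natural unital $\mathbb C$-linear \*-homomorphisms. The basic example is
$$C(X)(T)=\mathrm{Hom}(T\times X,\mathbb C).$$
For compact regular $X$, this is Henry's C\*-locale $[X,\mathbb C]$.

We call $A$ a *sheaf* if it satisfies descent along covers and, for each $T$, its restriction to étale locales over $T$ is represented by an object $A[T]$ of $\mathrm{Sh}(T)$. For $\mathcal S=\mathbf{Set}$, the second condition is just gluing along open coverings. Every $C(X)$ is a sheaf.

Let $A|_T$ be the restriction of $A$ to locales over $T$. A *character over $T$* is a morphism of algebras $A|_T\to\mathbb C|_T$. A *seminorm over $T$* is a natural map $p:A|_T\to\mathbb U|_T$ satisfying
$$\begin{gathered}p(a+b)\le p(a)+p(b),\qquad p(\lambda a)=|\lambda|\,p(a),\qquad p(ab)\le p(a)p(b),\\ p(1)\le1,\qquad p(a^*)=p(a),\qquad p(a^*a)=p(a)^2.\end{gathered}\tag{1}$$
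Characters and seminorms form functors $\operatorname{Spec}A$ and $\operatorname{Sem}A$.

A classical pro-C\*-algebra is separated and complete for a *set* of C\*-seminorms. We replace this set by a locale.

**Definition.** A *pro-C\*-sheaf* is an algebra $A$ that is a sheaf and satisfies the following axioms. "Every seminorm" means every seminorm over every $T'\to T$.

- **(A1)** If $a\in A(T)$ and $p(a)=0$ for every seminorm $p$, then $a=0$.
- **(A2)** If a sequence $\mathbb N\to A[T]$ is Cauchy for every seminorm, then some $a\in A(T)$ is its limit for every seminorm.
- **(A3)** $\operatorname{Sem}A$ is represented by a locale $P$.
- **(A4)** There are a cover $T\to1$ and a unital $\mathbb Q[i]$-\*-subalgebra $D\subseteq A[T]$ such that:
  - **(a)** $D$ is dense for every seminorm;
  - **(b)** over $T$, the restriction map $P\to\mathbb U^D$ is an embedding.

Axiom (A4a) plays the role of local positivity in Henry's definition of a C\*-locale.

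### 1.3 Results

**Theorem A.**

1. For every regular locale $X$, evaluation $X\to\operatorname{Spec}C(X)$ is an isomorphism. Moreover $\operatorname{Sem}C(X)$ is the upper powerlocale $P_UX$: each seminorm is the supremum over a unique compact sublocale.
2. The functors $C$ and $\operatorname{Spec}$ form a dual equivalence between regular locales, with all continuous maps, and pro-C\*-sheaves.

**Theorem B.** Let $X$ be regular.

1. $C(X)$ is a locale if and only if $X$ is locally compact. Thus locally compact regular locales, with all continuous maps, are dual to the localic \*-algebras satisfying (A1)–(A4).
2. $C(X)$ has a greatest seminorm if and only if $X$ is compact. The pro-C\*-sheaves with a greatest seminorm are exactly the commutative unital C\*-locales.

Here a greatest seminorm is one over $1$ that dominates all seminorms over all $T$. By B(2), Henry's theorem is the compact case of Theorem A. By B(1), the passage from locales to sheaves is unavoidable.

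**Theorem C.**

1. Assume excluded middle. If $A$ is any algebra and $\operatorname{Spec}A$ is a locale, then that locale is regular. Hence $X\to\operatorname{Spec}C(X)$ is an isomorphism if and only if $X$ is regular.
2. In ZFC, deleting (A4b) from the definition does not change the class of pro-C\*-sheaves.
3. The conclusion of (1) fails in every topos with a non-complemented subobject of $1$.

As in [H1], we create missing functions over a cover and then descend. However, Henry's Urysohn lemma [H1, 2.6.2] uses interpolation of the rather-below relation, which can fail without compactness. Section 3 replaces that lemma. Section 4 extracts a compact sublocale from an arbitrary seminorm, and §6 proves a Stone–Weierstrass theorem with no compactness hypothesis.

## 2. Conventions and standard facts

For functions on $X$, expressions such as $\{f<r\}$ denote inverse images of opens. The inequality $f\le g$ means $\{f>g\}=0$, and can be checked on an open covering. We write $V\prec U$ for $\neg V\vee U=X$. Directed families are inhabited. The letters $q,r,s,\varepsilon$ denote rationals.

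A locale is *regular* if each open $U$ is the join of the $V\prec U$. It is *completely regular* if the opens $\{u>0\}$, for $u:X\to[0,1]$, form a base. Sublocales of powers of $\mathbb C$ are regular.

We write $X_T=T\times X$, and pull back sets, opens and functions without changing their names. Base change preserves bases, finite meets and indexed joins. It therefore preserves regularity and complete regularity. Since our arguments hold in any topos, we may rename a base $T$ as $1$. Parameters of an internal argument are absorbed by étale base change. Quantification over all locales takes place in the metatheory.

**(F1) Descent** [JT]. Covers are stable under pullback and composition, and are effective descent morphisms for locales. Consequently:

- locales, and hence $\operatorname{Spec}A$ and $\operatorname{Sem}A$, satisfy descent along covers;
- a map between functors satisfying descent is invertible if it is locally invertible;
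- such a functor is representable if it is locally representable.

**(F2)** Let $V$ and $(U_j)$ be opens of $X$. If "$\exists j\ (V\le U_j)$" holds locally, then it holds.

Indeed, the cover then has a positive open $E$ with $E\times V\le E\times U_j$ for some $j$, and $E\times X\to X$ is surjective.

**(F3) Compact sublocales.** A compact sublocale $K\subseteq X$ remains compact under base change, and the truth value of $K\subseteq U$, for $U$ open, commutes with base change [J, C3.2]. Define $\|f\|_K$ by
$$\|f\|_K<r\iff K\subseteq\{|f|<r\}.$$
This is a seminorm on $C(X)$. Only $|\lambda|\,\|f\|_K\le\|\lambda f\|_K$ needs comment. If $\|\lambda f\|_K<r$ and $\|f\|_K<s$, then either $|\lambda|<r/s$ or $\lambda$ is invertible, and both cases are immediate.

If $X$ is regular, then $K$ is closed and is an intersection of opens. To see this, let $N$ be the largest open disjoint from $K$. If $K\subseteq U$, then $K\subseteq V$ for some $V\prec U$, so $N\vee U=X$. If $U'\wedge K\le U\wedge K$ and $V\prec U'$, applying this to $\neg V\vee U$ gives $V\le N\vee U$. Hence $K$ is the closed complement of $N$, which is the intersection of the opens $\neg V$ for $V\prec N$.

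By [V], maps $T\to P_UX$ correspond to the compact sublocales of $X_T$, over $T$, that are intersections of opens. For regular $X$, therefore, $P_UX$ classifies all compact sublocales. Its frame is generated by the opens $\Box U=\{K: K\subseteq U\}$, and $\Box$ preserves directed joins.

**(F4) The constructive Gelfand theorem** [BM, CS]. Let $D$ be a commutative unital $\mathbb Q[i]$-\*-algebra in sets, and let $p:D\to\mathbb U$ satisfy (1). The sublocale $K\subseteq\mathbb C^D$ of unital $\mathbb Q[i]$-linear \*-homomorphisms $\chi$ with $|\chi|\le p$ is compact, and $p(d)=\|\mathrm{ev}_d\|_K$ for all $d\in D$. This is the usual theorem applied to the separated completion of $D$.

## 3. Regular locales are locally completely regular

The first lemma is the generic enumeration of Joyal and Tierney [JT].

**Lemma 3.1.** If $(I_n)_{n\in\mathbb N}$ is a family of inhabited sets, then locally there is a family of surjections $\mathbb N\to I_n$.

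*Proof.* The classifying locale is presented by the finite partial functions $\sigma$ on $\mathbb N^2$ with $\sigma(n,k)\in I_n$. There are two kinds of covering family.

- For each $(n,k)$, $\sigma$ is covered by its extensions defined at $(n,k)$.
- For each $n$ and $i\in I_n$, $\sigma$ is covered by its extensions taking the value $i$ at some $(n,k)$.

These families are stable under extending $\sigma$. They are inhabited because finite subsets of $\mathbb N^2$ are decidable and bounded. By [H1, 2.3.5] the locale is positive and locally positive, that is, a cover of $1$. ∎

**Proposition 3.2.** For a locale $X$ the following are equivalent:

1. $X$ is regular.
2. Locally, there is a sequence of maps $u_n:X\to[0,1]$ such that the opens $\{u_n>0\}$ form a base.
3. Locally, $X$ is regular.

Classically, (1)⇒(2) amounts to Urysohn's metrization theorem in a collapsing extension; see [Ba] for locales in forcing extensions. We carry out the arguments of Tychonoff and Urysohn on codes, so that no choice is needed.

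*Proof.* (1)⇒(2). Pass to a cover that enumerates the original set of opens of $X$ as $(e_n)$. These opens form a base that contains $0$ and $X$ and is closed under binary meets. The sets
$$I_n=\{(m,m'): e_m\wedge e_{m'}=0,\ \ e_{m'}\vee e_n=X\}$$
are inhabited, and regularity gives $e_n=\bigvee_{(m,m')\in I_n}e_m$. By Lemma 3.1, over a further cover we have enumerations of all the $I_n$ and a function $\mu$ with $e_{\mu(n,n')}=e_n\wedge e_{n'}$.

A *code* for an open $U$ is a sequence $\alpha:\mathbb N\to\mathbb N$ with $U=\bigvee_k e_{\alpha(k)}$. From a code for $U$, the enumerations give explicit sequences of indices of basic opens $a_n,a'_n$ with
$$\textstyle\bigvee_n a_n=U,\qquad a_n\wedge a'_n=0,\qquad a'_n\vee U=X.$$
Let $b_n,b'_n$ be obtained in the same way from a code for $V$. Put
$$U'=\bigvee_n(a_n\wedge b'_0\wedge\dots\wedge b'_n),\qquad V'=\bigvee_n(b_n\wedge a'_0\wedge\dots\wedge a'_n).$$
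Using $\mu$, these opens have explicit codes. They are disjoint, since any two indices are comparable. By distributivity,
$$U'\vee V=U\vee V=U\vee V'.$$

Now let $U,V$ be coded opens with $U\vee V=X$. We define coded opens $L_r,R_r$ for dyadic $r\in[0,1]$ by recursion on the denominator. Start with
$$(L_0,R_0)=(0,V),\qquad (L_1,R_1)=(U,0).$$
If $r<s$ are consecutive at one level and $t$ is their midpoint, let $(L_t,R_t)$ be the result of applying $(U,V)\mapsto(U',V')$ to $(L_s,R_r)$.

By induction, $L_r\wedge R_r=0$, and $R_r\vee L_s=X$ for consecutive $r<s$. It follows that $L$ is increasing, that $R$ is decreasing, and that $R_r\vee L_s=X$ for all $r<s$. Set $(L_r,R_r)=(0,X)$ for $r<0$ and $(L_r,R_r)=(X,0)$ for $r>1$. Then
$$\{f<q\}=\bigvee_{r<q}L_r,\qquad \{f>q\}=\bigvee_{r>q}R_r$$
satisfy the axioms of a Dedekind cut. They define $f:X\to[0,1]$ with $\{f<1\}\le U$ and $\{f>0\}\le V$.

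Apply this construction to $(U,V)=(e_{m'},e_n)$ for each $n$ and each listed $(m,m')\in I_n$. Since $\{f<1\}\vee\{f>0\}=X$, we obtain $e_m\le\{f>0\}\le e_n$. These countably many functions prove (2).

(2)⇒(3). We have $\{u>1/k\}\prec\{u>0\}$ for all $k\ge1$.

(3)⇒(1). Let $X_T$ be regular over a cover $T$, and let $U$ be an open of $X$. Then $T\times U$ is a join of opens $E\times V$ such that $E$ is positive and $V\prec U$ holds over $E$. For each of these there is an open $W$ of $E\times X$ with
$$W\wedge(E\times V)=0,\qquad W\vee(E\times U)=E\times X.$$
Let $W'$ be the image of $W$ under the cover $E\times X\to X$. Then $W'\vee U=X$, and $W'\wedge V=0$ by Frobenius reciprocity. So $V\prec U$. Taking images under $T\times X\to X$ shows that these $V$ have join $U$. ∎

**Lemma 3.3.** Let $X$ be regular and let $(U_j)$ be a directed open covering. Locally there is $g:X\to(0,\infty)$ such that for every $n\ge1$ there is $j$ with $\{g<n\}\le U_j$.

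*Proof.* By Proposition 3.2 we may assume that $X$ is completely regular. The set of $u:X\to[0,1]$ such that $\{u>0\}$ lies in some $U_j$ is inhabited. Over a cover, enumerate it as $u_1,u_2,\dots$. The function $h=\sum_{k\ge1}2^{-k}u_k$ is everywhere positive. Put $g=1/h$. Since $2^{-n}<1/n$,
$$\{g<n\}=\{h>1/n\}\le\bigvee_{k\le n}\{u_k>0\},$$
and the last open lies in some $U_j$. ∎

## 4. Seminorms and characters of $C(X)$

**Lemma 4.1.** If $p$ is a seminorm on $C(X)$ and $|f|\le|g|$, then $p(f)\le p(g)$.

*Proof.* By the C\*-identity, $p(h)$ depends only on $|h|$. Put $h=|f|+i\sqrt{|g|^2-|f|^2}$. Then $|h|=|g|$ and $|f|=(h+h^*)/2$, so $p(f)\le p(h)=p(g)$. ∎

The next proof uses an unbounded function in the manner of the classical proof that regular Lindelöf spaces are realcompact. The function exists only over a cover, but the seminorm is defined there too.

**Proposition 4.2.** If $X$ is regular, then $K\mapsto\|\cdot\|_K$ is an isomorphism $P_UX\to\operatorname{Sem}C(X)$.

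*Proof.* By (F1) and Proposition 3.2 we may assume that $X$ is completely regular. After renaming the base, it suffices to consider a seminorm $p$ over $1$. Let $G$ be the set of maps $X\to[0,1]$. Put
$$N=\bigvee\big\{\{u>q\}: u\in G,\ p(u)<q\big\},\tag{2}$$
and let $K$ be the closed complement of $N$. After any base change, formula (2) still holds with the pullback of $G$, and the opens $\{u>0\}$ for $u\in G$ still form a base.

*Step 1: over any $T$, if $p(f)<r$ then $N\vee\{|f|<r\}=X$.*

Choose $s$ with $p(f)<s<r$. Let $u\in G$ satisfy $\{u>0\}\le\{|f|>s\}$. Then $u\le|f/s|^l$ for all $l\ge1$, so $p(u)\le(p(f)/s)^l$ by Lemma 4.1. Hence $p(u)=0$, and
$$\{u>0\}=\bigvee_{q>0}\{u>q\}\le N.$$
These opens cover $\{|f|>s\}$. So $\{|f|>s\}\le N$, and the claim follows.

*Step 2: $K$ is compact.*

Let $(U_j)$ be directed with $\bigvee_j(N\vee U_j)=X$. Over a cover, take $g$ from Lemma 3.3 for the covering $(N\vee U_j)$. There is $n$ with $p(g)<n$. By Step 1,
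$$X=N\vee\{g<n\}\le N\vee U_j$$
for some $j$. By (F2), such a $j$ exists in the base.

Step 1 now says that $\|f\|_K\le p(f)$ over every $T$.

*Step 3: over any $T$, if $\|f\|_K<r$ then $p(f)\le r$.*

By hypothesis, the opens
$$\{|f|<r\}\vee\{u_1>q_1\}\vee\dots\vee\{u_m>q_m\},\qquad u_k\in G,\quad p(u_k)<q_k,$$
form a directed covering of $X$. Over a cover of $T$, take $g$ from Lemma 3.3 for this covering, and take $n$ with $p(g)<n$. One member of the covering contains $\{g<n+1\}$. With $u_0=g$ and $q_0=n$ we obtain
$$X=\{|f|<r\}\vee\bigvee_{k=0}^m\{u_k>q_k\},\qquad p(u_k)<q_k.$$
Checking on each of these opens gives
$$|f|\le r+|f|\sum_{k=0}^m(u_k/q_k)^l\qquad(l\ge1).$$
Therefore $p(f)\le r+p(f)\sum_k(p(u_k)/q_k)^l$. Since $p(f)$ is finite, letting $l\to\infty$ gives $p(f)\le r$. This inequality descends along the cover.

Thus $p=\|\cdot\|_K$.

*Uniqueness.* Suppose $p=\|\cdot\|_{K'}$ with $K'$ compact. By (F3), $K'$ has an open complement $N'$. Every open in (2) misses $K'$, so $N\le N'$. Conversely, if $u\in G$ and $\{u>0\}\le N'$, then $p(u)=0$, so $\{u>0\}\le N$. Hence $N'=N$. ∎

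**Proposition 4.3.** If $X$ is regular, then $X\to\operatorname{Spec}C(X)$ is an isomorphism.

*Proof.* Again we may assume that $X$ is completely regular and consider a character $\chi$ over $1$. With $G$ as above, the map $X\to\mathbb C^G$ is an embedding. So at most one point of $X$ induces $\chi$.

By Proposition 4.2, $|\chi|=\|\cdot\|_K$ for a compact $K$. Over every $T$, each function $f$ satisfies $\|f-\chi(f)\|_K=0$, so $f$ is constant on $K$ with value $\chi(f)$. It remains to show that $\pi:K\to1$ is an isomorphism.

The embedding $K\to\mathbb C^G$ factors through $\pi$, so $\pi$ is an embedding.

Suppose $\pi^*\varphi=K$ for a truth value $\varphi$. Compactness, applied to the directed family $\{0\}\cup\{K\mid\varphi\}$, gives $K=0$ or $\varphi$. The first alternative contradicts $\|1\|_K=|\chi(1)|=1$. So $\varphi$ holds. This shows that $\pi^*$ is injective, so $\pi$ is also a surjection. ∎

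This proves Theorem A(1).

For any algebra $A$ and any locale $Y$ there is a natural bijection
$$\mathrm{Hom}(A,C(Y))\cong(\operatorname{Spec}A)(Y).\tag{3}$$
Indeed, both sides describe the natural maps $A\times Y\to\mathbb C$ that are homomorphisms in the first variable. Proposition 4.3 therefore gives
$$\mathrm{Hom}(C(X),C(Y))\cong\mathrm{Hom}(Y,X)$$
whenever $X$ is regular. So $C$ is fully faithful on regular locales. The next two sections identify its essential image.

## 5. Function algebras satisfy the axioms

**Proposition 5.1.** If $X$ is regular, then $C(X)$ is a pro-C\*-sheaf.

*Proof.* (A1). Over $T\times X$, the absolute value of evaluation at the generic point of $X$ is a seminorm. It vanishes on $f\in C(X)(T)$ only if $f=0$.

(A2). Let $(f_n)$ be Cauchy for every seminorm. By the seminorm just used, it is a Cauchy sequence of Dedekind complex numbers over $T\times X$. It therefore has a limit $f:T\times X\to\mathbb C$. By Proposition 4.2, every seminorm has the form $\|\cdot\|_K$. Suppose $\|f_n-f_m\|_K<\varepsilon$ for all $n,m\ge n_0$. Passing to the limit at the generic point of $K$ gives $\|f_n-f\|_K\le\varepsilon$ for $n\ge n_0$.

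(A3) is Proposition 4.2.

(A4). Pass to a cover $T$ over which $X$ is completely regular, and take $D=C(X)[T]$.

For (a), work over any $T'\to T$, with a compact sublocale $K$, a function $f$ and $\varepsilon>0$. By linearity we may assume $f\ge0$. The opens
$$\{f-b<\varepsilon\},\qquad b\in D\text{ real},\quad 0\le b\le f,$$
form a directed family. We claim that they cover $X$.

The choice $b=0$ covers $\{f<\varepsilon\}$. Let $q>0$, and let $u\in D$ be non-negative with $\{u>0\}\le\{f>q\}$. Then $b=\min(q,nu)$ satisfies $0\le b\le f$, and
$$\{f<q+\varepsilon\}\wedge\{nu>q\}\le\{f-b<\varepsilon\}.$$
As $u$ and $n$ vary, these opens cover $\{q<f<q+\varepsilon\}$. This proves the claim. By compactness, $\|f-b\|_K<\varepsilon$ for some $b\in D$.

For (b), the opens $\{|d|<1\}$ with $d\in D$ form a base closed under finite joins. Hence the opens $\Box\{|d|<1\}$ generate the frame of $P_UX$. They are the inverse images of the opens $\{p(d)<1\}$ of $\mathbb U^D$. So $P_UX\to\mathbb U^D$ is an embedding. ∎

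## 6. The representation theorem

Let $X$ be any locale. A sequence $(f_n)$ in $C(X)[T]$ *converges* to $f$ if $\|f_n-f\|_K\to0$ for every compact sublocale $K$ over every $T'\to T$. A subalgebra $B\subseteq C(X)$ is *closed* if it is a sheaf and contains all such limits of its sequences. An open of $X$ is *$B$-open* if it is a join of opens $\{h>0\}$ with $h\in B[1]$ real.

**Proposition 6.1 (Stone–Weierstrass).** Let $B\subseteq C(X)$ be a closed subalgebra. Its real elements are closed under $\max$ and $\min$. Suppose moreover that:

> **(R)** Each open $U$ of $X$ is a join of opens $V$ for which some $B$-open $W$ satisfies $V\wedge W=0$ and $W\vee U=X$.

Then $B=C(X)$.

*Proof.* Let $\phi(t)$ be either $|t|$ or $1/\max(t,1/m)$. Bernstein's construction gives an explicit sequence of rational polynomials $P_n$ with $|P_n-\phi|\le1/n$ on $[-n,n]$. Functions are bounded on compact sublocales, so $P_n(h)\to\phi(h)$ for every real $h$. Thus $\phi(h)\in B$ whenever $h\in B$ is real.

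This gives closure under $\max$ and $\min$. It also shows that if $h\in B$ is everywhere positive, then
$$1/h=\lim_m 1/\max(h,1/m)\in B.$$

Condition (R) is stable under base change, and membership in $B$ can be checked over a cover. So it suffices to show that any $f:X\to\mathbb R$ lies locally in $B$.

Consider the inhabited set of quadruples $(V,W,r,s)$ such that $r<s$, $W$ is $B$-open, and
$$V\wedge W=0,\qquad W\vee\{r<f<s\}=X.$$
These conditions imply $V\le\{r<f<s\}$. Over a cover, enumerate the quadruples as $(V_k,W_k,r_k,s_k)$. By (R), for each $\varepsilon>0$ the $V_k$ with $s_k-r_k<\varepsilon$ cover $X$.

Over a further cover, Lemma 3.1 gives for each $k$ an enumeration $(h_{km})_m$ of the $h\in B[1]$ with $0\le h\le1$ and $\{h>0\}\le W_k$. Then $h_k=\sum_m2^{-m}h_{km}$ belongs to $B$, and $\{h_k>0\}=W_k$. In particular $h_k=0$ on $V_k$.

Define $g_{kl}\in B$ as follows. If $r_k\le s_l$, let $g_{kl}$ be the constant $r_k$. If $s_l<r_k$, the two intervals are disjoint, so $W_k\vee W_l=X$ and $h_k+h_l$ is everywhere positive. In that case put
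$$g_{kl}=\frac{r_kh_l+s_lh_k}{h_k+h_l}.$$
In both cases $g_{kl}=r_k$ on $V_k$, and $g_{kl}\le s_l$ on $V_l$. Using the max–min device of [H1, 2.6.3], put
$$g_n=\max_{k\le n}\ \min_{l\le n}\ g_{kl}\ \in B.$$
For $m\le n$ we have $r_m\le g_n\le s_m$ on $V_m$. Hence $|g_n-f|<s_m-r_m$ on $V_m$.

Over any base, a compact sublocale is covered by finitely many $V_m$ with $s_m-r_m<\varepsilon$. Therefore $g_n\to f$, and $f\in B$. ∎

When $\operatorname{Spec}A$ is a locale $X$, the identity of $X$ corresponds under (3) to the *Gelfand transform* $\Gamma:A\to C(X)$.

**Proposition 6.2.** Let $A$ be a sheaf of algebras satisfying (A1)–(A3), and satisfying (A4a) with $T=1$. Then $\operatorname{Spec}A$ is a locale $X$, and $\Gamma$ is an isomorphism onto a closed subalgebra of $C(X)$. If $D$ also satisfies (A4b), then $(\Gamma d)_{d\in D}:X\to\mathbb C^D$ is an embedding.

*Proof.* Let $Y\subseteq\mathbb C^D$ be the sublocale of unital $\mathbb Q[i]$-linear \*-homomorphisms.

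*Extending characters.* Suppose that, over $T$, we have a seminorm $p$ on $A$ and a point $\chi$ of $Y$ with $|\chi|\le p$ on $D$. Let $T'\to T$ and $a\in A(T')$. By density, the sets $\{\chi(d):p(a-d)<\varepsilon\}$ generate a Cauchy filter. Its limit is the unique complex number $z$ over $T'$ such that
$$|z-\chi(d)|\le p(a-d)\quad\text{for all }d\in D.$$
This condition is preserved by base change, so $a\mapsto z$ is natural. The algebra operations are $p$-continuous and $\mathbb Q[i]$ is dense in $\mathbb C$, so this map is a character. It is the unique character that extends $\chi$ and is bounded by $p$. If $|\chi|=p$ on $D$, then equality holds on $A$ by density.

*The spectrum.* It follows that $\chi\mapsto(|\chi|,\chi|_D)$ is an isomorphism
$$\operatorname{Spec}A\ \cong\ X:=P\times_{\mathbb U^D}Y.$$
Under (A4b), the projection $X\to Y$ is a pullback of an embedding, hence an embedding.

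*The seminorms.* Let $p$ be a seminorm over $T$, and let $K\subseteq Y_T$ be the compact sublocale given by (F4) for $p|_D$. Extending the generic point of $K$ to a character lifts the inclusion $K\to Y_T$ to a map $K\to X_T$. This lift is necessarily an embedding. The seminorm $\|\Gamma(\cdot)\|_K$ is bounded by $p$ and agrees with $p$ on $D$. By density,
$$p(a)=\|\Gamma a\|_K\tag{4}$$
over every $T'\to T$.

*The image.* By (4) and (A1), $\Gamma$ is injective. Suppose $\Gamma a_n\to f$. By (4), the sequence $(a_n)$ is Cauchy for every seminorm, so it has a limit $a$ by (A2). Evaluating at the generic point of $X$ gives $\Gamma a=\lim\Gamma a_n=f$. So the image is closed. ∎

**Proof of Theorem A(2).** The functor $C$ is fully faithful by §4, and takes values in pro-C\*-sheaves by §5.

Let $A$ be a pro-C\*-sheaf, and work first over the cover in (A4). By Proposition 6.2, $\operatorname{Spec}A$ is a sublocale $X$ of $\mathbb C^D$, hence regular, and $B=\Gamma(A)$ is closed. The opens $\{\operatorname{Re}\Gamma d>r\}$ for $d\in D$ generate the topology of $X$. Since
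$$\{h>0\}\wedge\{h'>0\}=\{\min(h,h')>0\},$$
every open is $B$-open. So (R) is just regularity of $X$, and Proposition 6.1 shows that $\Gamma$ is invertible.

Now return to the base. By (F1), $\operatorname{Spec}A$ is a locale and $\Gamma$ is invertible. By Proposition 3.2, this locale is regular. ∎

## 7. Proof of Theorem B

**(1)** If $X$ is locally compact, then $C(X)$ is representable by Hyland's theorem [Hy].

For the converse we adapt an argument of Arens [Ar]. Let $F$ represent $C(X)$, with evaluation map $\mathrm{ev}:F\times X\to\mathbb C$. Write $\{|\mathrm{ev}|<1\}$ as a join of rectangles $O\times V$. Restricting to $\{0\}\times X$ shows that the $V$ with $0\in O$ cover $X$.

Fix such a rectangle and a directed covering $(U_j)$ of $X$. Locally, take $g$ from Lemma 3.3. The function $(t,x)\mapsto tg(x)$ defines a map $\mathbb R\to F$ sending $0$ to $0$. The inverse image of $O$ therefore contains $1/n$ for some $n$. Hence $V\le\{g<n\}\le U_j$ for some $j$. By (F2), such a $j$ exists in the base. Thus $V$ is way below $X$.

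If $W\prec U$, then $W\wedge V$ is way below $U$: adjoin $\neg W$ to any covering of $U$. By regularity, the opens $W\wedge V$ cover $U$. So $X$ is locally compact.

**(2)** If $X$ is compact, then $\|\cdot\|_X$ is the greatest seminorm by Proposition 4.2. Conversely, suppose that $\|\cdot\|_K$ is the greatest seminorm. It dominates evaluation at the generic point of $X$. So, over a cover where $X$ is completely regular, every open in formula (2) is $0$. Hence $K=X$.

By Theorem A, a pro-C\*-sheaf with a greatest seminorm is therefore $[X,\mathbb C]$ for a compact regular $X$. This is a C\*-locale by [H1, 4.2.2].

Conversely, let $A$ be a commutative unital C\*-locale. We check the axioms directly, without using Henry's duality theorem. The functor $A$ is a sheaf, and each $A[T]$ is a separated and complete C\*-algebra [H1, 4.1.5, 4.1.7].

Let $p$ be a seminorm, and let $\|a\|<1$. Put $c=a^*a$ and $w=c+i\sqrt{1-c^2}$, using the binomial series. Then $w^*w=1$ and $c=(w+w^*)/2$, so
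$$p(a)^2=p(c)\le p(w)\le1.$$
Thus the norm is the greatest seminorm, and (A1) and (A2) follow.

By [H1, 2.3.17], over some cover $T$ every positive open of $A$ has a point. The $\varepsilon$-balls centred at points of $D=A[T]$ then cover $A$, which gives (A4a). Seminorms on $A$ now correspond to the maps $p:D\to\mathbb U$ that satisfy (1) and are bounded by the norm. The extension of such a map is
$$p(a)=\inf_{d\in D}\big(p(d)+\|a-d\|\big).$$
These maps are specified by inequalities between upper reals, so they form a sublocale of $\mathbb U^D$. This gives (A4b), and (A3) follows by (F1). ∎

## 8. Proof of Theorem C

The next lemma is a localic counterpart of the regularity of c-embedded spaces [Bi].

**Lemma 8.1.** Assume excluded middle. Let $A$ be an algebra whose spectrum is a locale $X$. Let $V\mapsto V^\perp$ be an order-reversing map on the opens of $X$. Suppose that for every locale $S$, every $a\in A(S)$, $c\in\mathbb Q[i]$ and $r>0$, and all opens $E$ of $S$ and $V$ of $X$,
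$$E\times V\le\{|\Gamma a-c|<r\}\ \Longrightarrow\ (E\times X)\wedge\{|\Gamma a-c|>r\}\le S\times V^\perp.\tag{5}$$
Then every open $U$ of $X$ satisfies $U\le\bigvee\{V:V^\perp\vee U=X\}$.

*Proof.* Let $e:X_d\to X$ be the dissolution of $X$. This is a surjection for which every $e^*V$ is complemented [J, C1.1]. Let $\overline V$ be the complement of $e^*(V^\perp)$. It is monotone in $V$.

*A test locale.* Put $T_0=X$ and $T_1=X\times X_d$. For an open $W$ of $T_1$, let
$$\gamma(W)=\bigvee\{V:V\times\overline V\le W\}.$$
The map $\gamma$ preserves finite meets. Hence the pairs $(V,W)$ with $V\le\gamma(W)$ form a subframe of $\mathcal O(T_0)\times\mathcal O(T_1)$. The corresponding locale $T$ has $T_1$ as an open sublocale, with closed complement $T_0$. Define
$$x_0=\mathrm{id}:T_0\to X,\qquad x_1=e\circ\mathrm{pr}_2:T_1\to X.$$

*The two characters glue.* Let $t:S\to T$ and $a\in A(S)$. Put
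$$S_i=t^{-1}T_i,\qquad j_i=(\mathrm{incl},x_it):S_i\to S\times X,\qquad f_i=\Gamma a\circ j_i.$$
We claim that $f_0$ and $f_1$ are the restrictions of a unique map $S\to\mathbb C$. Since $S_0\sqcup S_1\to S$ is surjective, it suffices to find, for each open $O$ of $\mathbb C$, an open of $S$ with traces $f_0^*O$ and $f_1^*O$.

The open $O$ is covered by the discs $\Delta=\{|z-c|<r\}$ with $O\vee\{|z-c|>r\}=\mathbb C$. Take such a disc and a rectangle $E\times V\le(\Gamma a)^*\Delta$. By (5),
$$E\times X\le(\Gamma a)^*O\vee(S\times V^\perp).$$
Consider the open $E\wedge t^*(V,V\times\overline V)$ of $S$. Its trace on $S_0$ is $j_0^*(E\times V)$. Its trace on $S_1$ is disjoint from $j_1^*(S\times V^\perp)$, and so lies in $f_1^*O$. The join of all these opens, together with the open $f_1^*O\le S_1$, has the required traces. This proves the claim.

*Conclusion.* By uniqueness, the glued function is natural in $S$ and depends homomorphically on $a$. We have thus defined a character over $T$. Since $\operatorname{Spec}A=X$, it is a map $x:T\to X$ restricting to $x_0$ and $x_1$.

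Hence $x^*U=(U,\ X\times e^*U)$ is an open of $T$, which means
$$U\le\bigvee\{V:V\times\overline V\le X\times e^*U\}.$$
For a nonzero $V$ in this join, the projection $V\times X_d\to X_d$ is surjective, so $\overline V\le e^*U$. Thus $e^*(V^\perp\vee U)=X_d$, and $V^\perp\vee U=X$. ∎

**Proof of C(1).** Take $V^\perp=\neg V$. To check (5), assume its hypothesis and let $E'\times W\le(E\times X)\wedge\{|\Gamma a-c|>r\}$. Then $E'\times(W\wedge V)=0$. By excluded middle, $E'=0$ or $W\le\neg V$. So (5) holds, and Lemma 8.1 says that $X$ is regular. The final equivalence follows from Theorem A. ∎

**Proof of C(2).** Let $A$ be a sheaf of algebras satisfying all the axioms except possibly (A4b). By Proposition 6.2 and (F1), $X=\operatorname{Spec}A$ is a locale. It is regular by C(1).

Write $V\perp W$ if there are a nonzero locale $S$ and a self-adjoint $a\in A(S)$ such that $\Gamma a<0$ on $S\times V$ and $\Gamma a>0$ on $S\times W$. Put
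$$V^\perp=\bigvee\{W:V\perp W\}.$$
This map is order-reversing. To check (5), cover $(E\times X)\wedge\{|\Gamma a-c|>r\}$ by rectangles $E'\times W$ with $E'\ne0$. The restriction of $(a-c)^*(a-c)-r^2$ to $E'$ witnesses $V\perp W$.

Choose a witness $(S_{V,W},a_{V,W})$ for each pair $V\perp W$. The product of all the $S_{V,W}$ is a cover of $1$ by [H1, 2.3.7]. Work over its product with the cover in (A4a). There the open
$$\bigvee_{W:\,V\perp W}\{\Gamma a_{V,W}>0\}$$
is $\Gamma(A)$-open, is disjoint from $V$, and contains $V^\perp$.

Lemma 8.1, applied in the base, therefore gives condition (R) over this cover. By Propositions 6.1 and 6.2, $\Gamma$ is locally invertible, hence invertible. So $A\cong C(X)$ is a pro-C\*-sheaf by Proposition 5.1. ∎

**Proof of C(3).** Let $\varphi\subseteq1$ be non-complemented. Let $X$ be the discrete locale on the quotient of $\{0,1\}$ in which $[0]=[1]$ if and only if $\varphi$.

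If $X$ were regular, some $V\prec\{[0]\}$ would contain $[0]$. Then $[1]\in\neg V$ or $[1]=[0]$, giving $\neg\varphi\vee\varphi$. So $X$ is not regular.

For a locale $T$, let $T_1$ be the open on which $\varphi$ holds, and let $T_0$ be its closed complement. A map $T\to X$ is a pair of opens with join $T$ and meet $T_1$. Equivalently, it is a partition of $T_0$ into two opens. Hence $X(T)\cong X(T_0)\times X(T_1)$.

Over $T_0$ the locale $X$ is $2$, and over $T_1$ it is $1$. Both are regular. By Theorem A, the composite
$$X(T)\to(\operatorname{Spec}C(X))(T)\to(\operatorname{Spec}C(X))(T_0)\times(\operatorname{Spec}C(X))(T_1)$$
is therefore bijective. The second map is injective, because $T_0\sqcup T_1\to T$ remains surjective under every base change. So the first map is bijective, and $X\cong\operatorname{Spec}C(X)$. ∎
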